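\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\mP}{\mathbb P}
\newcommand{\mE}{\mathbb E}
\newcommand{\e}{\varepsilon}

\title{\bf Balanced Supersaturation of Even and Odd Linear Cycles in Linear Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jiang and Yepremyan proved that an $n$-vertex linear $r$-graph with $dn$ edges, where $d\geq Cn^{1/k}$, contains $\Omega(d^{2k})$ linear cycles of length $2k$. They asked for a balanced version of this result and for an analogue for odd cycles. We obtain both under the same hypothesis. For length $2k$ we extend the balanced supersaturation theorem of Morris and Saxton to every uniformity. For length $2k+1$ and $r\geq3$ we find a balanced family of $\Omega(d^{2k+1}(d/n)^{1/(k-1)})$ cycles, and we show that the total number of cycles exceeds this by an unbounded factor when $n^{1/k}\ll d\ll n$. The two counts were previously known for pentagons in triple systems. The exponent $1/(k-1)$ cannot be replaced by $0$, and it is optimal if there are $r$-graphs of girth at least $2k+2$ with $n^{1+1/k-o(1)}$ edges.
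\end{abstract}

\section{Introduction}

A supersaturation theorem bounds from below the number of copies of a fixed graph in any host whose size exceeds the Tur\'an number. Even cycles are the model case among bipartite graphs. Bondy and Simonovits \cite{BS} showed that an $n$-vertex graph with $dn$ edges contains $C_{2k}$ once $d\geq Cn^{1/k}$, and Simonovits (see \cite{ES}) showed that it then contains $\Omega(d^{2k})$ copies. Morris and Saxton \cite{MS} proved that these copies can be chosen so that no set of edges lies in too many of them. This \emph{balanced} form is the one required by the container method.

We study these problems for $r$-uniform hypergraphs, or $r$-graphs. An $r$-graph is \emph{linear} if every pair of vertices lies in at most one edge. The \emph{linear cycle} $C_\ell^{(r)}$ arises from the graph $C_\ell$, its \emph{skeleton}, by adding $r-2$ new vertices to each edge. Linear paths are defined in the same way. Collier-Cartaino, Graber and Jiang \cite{CGJ} proved that for $r\geq3$ and $\ell\geq4$, a linear $r$-graph with no $C_\ell^{(r)}$ has $O(n^{1+1/\lfloor\ell/2\rfloor})$ edges. For even $\ell$, Jiang and Yepremyan established the matching supersaturation result.

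\begin{theorem}[\cite{JY}]\label{thm:JY}
For $k,r\geq2$ there are $C,c>0$ such that every $n$-vertex linear $r$-graph with $dn\geq Cn^{1+1/k}$ edges contains at least $cd^{2k}$ copies of $C_{2k}^{(r)}$.
\end{theorem}

This count has the right order of magnitude. Jiang and Yepremyan asked whether it has a balanced version, and whether for $r\geq3$ the same hypothesis forces $\Omega(d^{2k+1})$ copies of $C_{2k+1}^{(r)}$.

We know of no earlier solution to the first problem for $r\geq3$. On the second, Mubayi and Solymosi \cite{MuS} found $\Omega(d^6/n)$ copies of $C_5^{(3)}$ when $d>100\sqrt n$ (see also \cite{GHIM}), and they report a construction of Methuku showing that $\Omega(d^5)$ is false. For longer cycles they found $\Omega(d^{2k+1}(d/n)^{k-1})$ copies of the graph $C_{2k+1}$ in the shadow of a linear $3$-graph, provided that $d\geq Cn^{1-1/(3k)}$. Very recently, Zhang, Guo, Liu, Hu, Ma and Hong \cite{Z} improved the pentagon bound to $\omega(d^6/n)$ for $\sqrt n\ll d\ll n$. Supersaturation of linear cycles in hosts that need not be linear is a different problem, for which see \cite{BGM,BNS,DHNS}.

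Our main result treats both problems at once.

\begin{theorem}\label{thm:main}
Let $k,r\geq2$ and $\ell\in\{2k,2k+1\}$, with $r\geq3$ if $\ell$ is odd. There are $C,c>0$ for which the following holds. Let $G$ be an $n$-vertex linear $r$-graph with $dn\geq Cn^{1+1/k}$ edges, and put
\[\tau=(d^k/n)^{1/(k-1)}.\]
Then there is a family $\cC$ of copies of $C_\ell^{(r)}$ in $G$ such that
\begin{enumerate}
\item[(a)] $|\cC|\geq cn^2\tau^{\ell-2}$;
\item[(b)] every $\sigma\subseteq E(G)$ with $1\leq|\sigma|\leq\ell-1$ lies in at most $C(n/d)\tau^{\ell-1-|\sigma|}$ members of $\cC$.
\end{enumerate}
\end{theorem}

For $\ell=2k$, part (a) is Theorem \ref{thm:JY}, and (b) is the degree condition that Morris and Saxton obtained for $r=2$. For $\ell=2k+1$, part (a) gives
\[cd^{2k+1}(d/n)^{1/(k-1)}\]
copies. Thus the exponent $k-1$ of \cite{MuS} drops to $1/(k-1)$, the cycles are linear cycles in any uniformity, and the range of $d$ is the whole range of \cite{CGJ}. Away from the two ends of this range, we can gain a further unbounded factor. The case $k=2$, $r=3$ of the next theorem is the lower bound of \cite{Z}.

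\begin{theorem}\label{thm:omega}
Let $k\geq2$ and $r\geq3$. For every $A>0$ there is $B>0$ such that every $n$-vertex linear $r$-graph with $dn$ edges, where $Bn^{1/k}\leq d\leq n/B$, contains at least $Ad^{2k+1}(d/n)^{1/(k-1)}$ copies of $C_{2k+1}^{(r)}$.
\end{theorem}

Some polynomial loss against $d^{2k+1}$ is unavoidable for all $k\geq2$ and $r\geq3$ (Proposition \ref{prop:tensor}). The exponent $1/(k-1)$ is optimal if there are $r$-graphs of girth at least $2k+2$ with $n^{1+1/k-o(1)}$ edges (Proposition \ref{prop:girth}). The existence of such $r$-graphs is open, and we do not prove optimality without it.

We also improve the asymmetric removal lemma of Gishboliner, Shapira and Wigderson \cite{GSW}. Their exponent was $4k+2$, and it was lowered to $3k$ in \cite{MuS}.

\begin{corollary}\label{cor:removal}
For $k\geq2$ there are $C,c>0$ such that the following holds for $\e\geq Cn^{-1+1/k}$. If at least $\e n^2$ edges must be deleted to make an $n$-vertex graph triangle-free, then it contains at least $c\,\e^{2k+1+1/(k-1)}n^{2k+1}$ copies of $C_{2k+1}$.
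\end{corollary}

Our proof of Theorem \ref{thm:main} generates a random cycle by repeatedly resampling a path. It uses the light and heavy paths of Conlon, Janzer and Lee \cite{CJL}, with the thresholds dictated by \cite{MS}, and a form of F\"uredi's intersection semilattice lemma \cite{F}. As in \cite{FS,JY,MS}, the cycle consists of two paths from a root, joined by a zigzag. As in \cite{MuS}, its parity is changed by using a third vertex of an edge. The main difficulty is that both paths may be forced through a common vertex, which need not lie on their skeletons. We handle this by starting the cycle at the last such vertex.

Section \ref{sec:notation} fixes notation, and Section \ref{sec:reduction} reduces the problem to a homogeneous family of paths. Theorems \ref{thm:main} and \ref{thm:omega} are proved in Sections \ref{sec:balanced} and \ref{sec:omega}. Section \ref{sec:upper} contains the constructions, and Section \ref{sec:conclusion} some closing remarks.

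\section{Notation and Definitions}\label{sec:notation}

Throughout, $k,r,\ell,G,n,d,\tau$ are as in Theorem \ref{thm:main}, and $d$ is large. Linearity gives $d\leq n$, so
\[\tau\leq d\qquad\text{and}\qquad nd^k=n^2\tau^{k-1}.\]
Unless we say otherwise, constants implied by $O$ and $\Omega$ depend only on $r$, $\ell$ and any subscripts. The \emph{girth} of an $r$-graph is half the girth of its vertex--edge incidence graph.

\begin{definition}
For $2\leq j\leq k$, let $Q_j$ be the $r$-uniform linear path with edges $f_1,\dots,f_j$. Its vertices, of which there are at most $rk$, are called \emph{positions}. For $1\leq i<j$, let $u_i$ be the position shared by $f_i$ and $f_{i+1}$. Fix $u_0\in f_1\setminus\{u_1\}$ and $x,y\in f_j\setminus\{u_{j-1}\}$, where $x\neq y$ if $\ell$ is odd and $x=y$ if $\ell$ is even. The \emph{rank} of a position $u$ is the largest $i$ with $u\in f_i$.
\end{definition}

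\begin{definition}
Let $Z$ and $\psi$ be functions on a finite set $\cF$. A \emph{$Z$-class} is a nonempty fibre of $Z$. We say that $Z$ \emph{determines} $\psi$ if $\psi$ is constant on every $Z$-class. We say that $\psi$ is \emph{$\eta$-spread over $Z$} if no value of $\psi$ is taken on more than an $\eta$-fraction of any $Z$-class.
\end{definition}

\section{Reduction results}\label{sec:reduction}

We first make the degrees nearly equal by the standard device of splitting vertices.

\begin{lemma}\label{lem:split}
Let $D=\lceil d/2\rceil$. There are an $r$-graph $H$ on $N$ vertices, where $n/2\leq N\leq2rn$, and a map $\pi:V(H)\to V(G)$ with the following properties. All degrees of $H$ lie in $[D,2D]$, and $\pi$ maps distinct edges of $H$ onto distinct edges of $G$.
\end{lemma}

\begin{proof}
Repeatedly delete vertices of degree less than $d/2$. At least $dn/2$ edges remain. Partition the edges at each remaining vertex $v$ into groups of size between $D$ and $2D$. Replace $v$ by one new vertex for each group, and let $\pi$ send these vertices to $v$. The bounds on $N$ follow from $ND\leq r\,e(H)\leq2ND$ and $d/2\leq D\leq d$.
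\end{proof}

We fix $H$ and $\pi$, and identify each edge $e$ of $H$ with the edge $\pi(e)$ of $G$. Then $H$ is linear, and moreover
\begin{equation}\label{eq:L}
\text{two distinct vertices of $G$ lie in $\pi(e)$ for at most one $e\in E(H)$.}
\end{equation}

Two vertices of $H$ are \emph{adjacent} if they are distinct and lie in a common edge. A \emph{walk} of length $i$ is a sequence $v_0\dots v_i$ in which consecutive vertices are adjacent. It determines a sequence of $i$ edges. There are $O(nd^i)$ walks of length $i\leq k$. A walk is a \emph{path} if the images of its edges cover $(r-1)i+1$ vertices of $G$, so that they form a linear path.

An edge $e$ \emph{extends} the path $P=v_0\dots v_i$ if $v_i\in e$ and $\pi(e)$ meets the image of $P$ only in $\pi(v_i)$. By \eqref{eq:L}, if $i\leq k$ then all but at most $rk$ edges at $v_i$ extend $P$. In particular, at least $D/2$ edges do.

\begin{definition}
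Let $t\geq1$. A path of length $i\geq1$ from $v$ to $v'$ is \emph{light} if there are at most $t^{i-1}$ paths of length $i$ from $v$ to $v'$, and \emph{heavy} otherwise. A path is \emph{thin} if all its subpaths of positive length, including itself, are light.

Suppose that $P=v_0\dots v_{i-1}$ is thin and $e$ extends $P$. The pair $(P,e)$ is \emph{blocked} if none of the paths $Pv$ with $v\in e\setminus\{v_{i-1}\}$ is thin. Let $b_i$ be the number of such blocked pairs.
\end{definition}

Paths of length one are light, so $b_1=0$.

\begin{lemma}\label{lem:blocked}
If $1\leq t\leq\tau/(r8^{k+1})$, then $b_i=\Omega(nd^i)$ for some $2\leq i\leq k$.
\end{lemma}

\begin{proof}
Let $a_i$ be the number of thin paths of length $i$. Then $a_0=N$ and $a_i\geq(D/2)a_{i-1}-b_i$. Also $a_k\leq N^2t^{k-1}<N(D/4)^k$. The least $i$ with $a_i<N(D/4)^i$ therefore satisfies $b_i\geq N(D/4)^i$.
\end{proof}

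A \emph{$j$-fork} is a map $\phi:V(Q_j)\to V(H)$ that takes each $f_i$ onto an edge and for which $\pi\phi$ is injective. Its \emph{$x$-path} is $\phi(u_0)\dots\phi(u_{j-1})\phi(x)$, and its \emph{$y$-path} is defined likewise. Each path is the $x$-path or $y$-path of $O(1)$ forks.

Every family of $j$-forks will come with an integer $0\leq q\leq j-2$, where $q=0$ if $\ell$ is even. We define three functions, called \emph{keys}:
\[X(\phi)=(\phi(u_0),\phi(x)),\qquad Y(\phi)=(\phi(u_0),\dots,\phi(u_q),\phi(y)),\qquad S(\phi)=\phi|_{f_1\cup\dots\cup f_{j-1}}.\]
Note that $Y=X$ if $\ell$ is even, and that $S$ takes $O(nd^{j-1})$ values.

\begin{definition}
A family $\cF_0$ of $j$-forks is a \emph{$(\delta,t)$-family} if
\begin{enumerate}
\item[(F1)] $|\cF_0|\geq\delta nd^j$;
\item[(F2)] every proper subpath of positive length of the $x$-path of a member is light;
\item[(F3)] $|X(\cF_0)|\leq\delta^{-1}nd^j/t^{j-1}$ and $|Y(\cF_0)|\leq\delta^{-1}nd^j/t^{j-q-1}$.
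\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:family}
If $b_i\geq\gamma nd^i$ for some $i\leq k$, then there is a $(\delta,t)$-family with $\delta=\Omega_\gamma(1)$.
\end{lemma}

\begin{proof}
Let $(P,e)$ be blocked, with $P=v_0\dots v_{i-1}$. For $v\in e\setminus\{v_{i-1}\}$, let $s(v)\leq i-2$ be the largest $s$ for which $v_s\dots v_{i-1}v$ is heavy. Choose $a,b\in e\setminus\{v_{i-1}\}$ with $s(a)\leq s(b)$, distinct if $\ell$ is odd and equal if $\ell$ is even. At least $b_i/k^2$ blocked pairs share the same value $(s(a),s(b))=(p,p+q)$.

Put $j=i-p$. For each of these pairs, take a $j$-fork with $x$-path $v_p\dots v_{i-1}a$ and $y$-path $v_p\dots v_{i-1}b$. Each fork arises $O(d^p)$ times, which gives (F1). Property (F2) holds because $P$ is thin and $s(a)$ is maximal.

Each value of $Y$ accounts for more than $t^{j-q-1}$ walks of length $j$: follow $\phi(u_0)\dots\phi(u_q)$ by any path of length $j-q$ from $\phi(u_q)$ to $\phi(y)$. Different values give different walks. Likewise, each value of $X$ accounts for more than $t^{j-1}$ walks. Since there are $O(nd^j)$ walks, (F3) follows.
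\end{proof}

The next lemma is a counting form of F\"uredi's lemma \cite{F}, and its proof follows his. A closely related statement is due to Jiang and Longbrake \cite{JL}.

\begin{lemma}\label{lem:homog}
For $m\geq1$ and $0<\eta<1$ there is $\e>0$ with the following property. Suppose that at most $m$ functions $Z$ and at most $m$ functions $\psi$ are given on a nonempty finite set $\cA$. Then there is $\cF\subseteq\cA$ with $|\cF|\geq\e|\cA|$ on which
\begin{enumerate}
\item[(i)] for each $Z$, every $Z$-class has at least $\e|\cA|/|Z(\cA)|$ members;
\item[(ii)] for each pair $(Z,\psi)$, either $Z$ determines $\psi$, or $\psi$ is $\eta$-spread over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a set $\cB$, initially $\cA$, and call $(Z,\psi)$ \emph{settled} if $Z$ determines $\psi$ on $\cB$. Starting from $\cB$, repeatedly delete a whole $Z$-class of the current set for one of two reasons. The first is that it has fewer than $|\cB|/(4m|Z(\cA)|)$ members. The second is that, for some unsettled $(Z,\psi)$, more than an $\eta$-fraction of its members share a value of $\psi$. In the second case we mark those members with $(Z,\psi)$. Each value of each $Z$ is deleted at most once.

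If at least half of $\cB$ survives, let $\cF$ be the set of survivors. Otherwise at least $|\cB|/4$ members are deleted for the second reason, so at least $\eta|\cB|/(4m^2)$ members carry the same mark $(Z,\psi)$. On these members $Z$ determines $\psi$. Replace $\cB$ by them and start again.

Settled pairs stay settled, so there are at most $m^2$ replacements. Hence we may take $\e=(\eta/4m^2)^{m^2}/(4m)$.
\end{proof}

From now on $\eta=1/(10r^2k)$. When we say that a position $u$ is determined or spread, we refer to the function $\phi\mapsto\pi\phi(u)$.

\begin{corollary}\label{cor:homog}
There is $\e=\e(r,k)>0$ such that every nonempty family $\cF_0$ of $j$-forks has a subfamily $\cF$, called a \emph{homogeneous part}, in which
\begin{enumerate}
\item[(H1)] $|\cF|\geq\e|\cF_0|$, and for each key $K$ every $K$-class has at least $\e|\cF_0|/|K(\cF_0)|$ members;
\item[(H2)] if $\phi,\phi'\in\cF$ and $\pi\phi(u)=\pi\phi'(u')$, then $u=u'$;
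\item[(H3)] for each key $K$, every position is either determined by $K$ or $\eta$-spread over $K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Colour the vertices of $G$ independently and uniformly with the positions. For some colouring, at least $(rk)^{-rk}|\cF_0|$ members $\phi$ have $\pi\phi(u)$ coloured $u$ for all $u$. Apply Lemma \ref{lem:homog} to these members.
\end{proof}

\section{Balanced supersaturation of linear cycles}\label{sec:balanced}

In the first two subsections, $\cF$ is a homogeneous part of a $(\delta,t)$-family of $j$-forks. We assume that $t_0\leq t\leq d$, where $t_0$ is large in terms of $r,\ell,\delta$. Implied constants may depend on $\delta$. By (H1), we have $|\cF|=\Omega(nd^j)$, and the classes of $X$, $Y$ and $S$ have sizes $\Omega(t^{j-1})$, $\Omega(t^{j-q-1})$ and $\Omega(d)$ respectively.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:spread}
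Let $\phi$ be uniform in $\cF$. Let $I\subseteq[j]$ be nonempty, and let $\cE$ be the event that the edges $\phi(f_i)$, $i\in I$, take prescribed values.
\begin{enumerate}
\item[(i)] $\mP(\cE)=O(n^{-1}d^{-|I|})$. Suppose moreover that $i_0\in I$, $i\notin I$, and $u\in f_i$ is not the position through which $f_i$ is reached from $f_{i_0}$. Then prescribing $\pi\phi(u)$ as well divides this bound by $d$.
\item[(ii)] $\mP(\cE\mid X)=O(t^{-\min\{|I|,j-1\}})$.
\item[(iii)] For every edge $e$, the probability that $\phi(f_j)=e$ is $O(1/t)$ given $X$ or given $Y$, and is $O(1/d)$ given $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Embed a prescribed edge $f_{i_0}$ first, and then the other edges in order of their distance from it. Each edge has $O(d)$ embeddings, and only $O(1)$ if it is prescribed. So $O(d^{j-|I|})$ forks lie in $\cE$. Under the extra condition, \eqref{eq:L} leaves only $O(1)$ embeddings of $f_i$ as well. Now divide by $|\cF|$.

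(ii) Fix the value of $X$. There are $O(1)$ choices for the vertices of the $x$-path at the ends of the prescribed edges. A maximal run of $m$ indices outside $I$ then corresponds to a proper subpath of length $m$ with known ends. By (F2) it has at most $t^{m-1}$ choices. So the class contains $O(t^{j-|I|-1})$ members of $\cE$ if $I\neq[j]$, and $O(1)$ if $I=[j]$. Now divide by the size of the class.

(iii) The bound for $X$ follows from (ii). Given $Y$ and $\phi(f_j)$, there are at most $r$ choices for $\phi(u_{j-1})$, and then at most $t^{j-q-2}$ for the light path $\phi(u_q)\dots\phi(u_{j-1})$. Given $S$ and $\phi(f_j)$, there are $O(1)$ forks. Again divide by the size of the class.
\end{proof}

By \eqref{eq:L}, a key that determines two positions of $f_i$ also determines the edge $\phi(f_i)$. As $t$ is large, Lemma \ref{lem:spread} gives the following.

\begin{corollary}\label{cor:one}
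The key $X$ determines at most one position in each $f_i$. The only position of $f_j$ determined by $Y$ is $y$.
\end{corollary}

\subsection{A random cycle}

\begin{proposition}\label{prop:random}
There is a probability distribution on the copies of $C_\ell^{(r)}$ in $G$ such that
\begin{enumerate}
\item[(a)] each copy has probability $O(n^{-1}d^{-k}t^{-(\ell-k-1)})$;
\item[(b)] each $\sigma\subseteq E(G)$ with $1\leq|\sigma|\leq\ell-1$ lies in the random copy with probability $O(n^{-1}d^{-1}t^{-(|\sigma|-1)})$.
\end{enumerate}
If $X$ and $Y$ both determine some position outside $f_j\cup\{u_0\}$, then the bound in (a) can be divided by $t$.
\end{proposition}

\begin{proof}
Among the positions outside $f_j$ that are determined by both $X$ and $Y$, choose one, $z$, of the largest rank $g$. Such positions exist, since $u_0$ is one. By Corollary \ref{cor:one}, $g=1$ only if $z=u_0$. The key $S$ also determines $z$. Put
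\[h=j-g+1\in[2,k],\qquad L=\ell-2h+1.\]

Define keys $K_1,\dots,K_L$ by
\[(K_1,\dots,K_L)=\begin{cases}(X,S,X,\dots,S,X)&\text{if $\ell$ is even,}\\(Y,X,S,X,\dots,S,X)&\text{if $\ell$ is odd.}\end{cases}\]
In both cases $S$ occurs $k-h$ times, $K_1=Y$ and $K_L=X$. Let $p_i$ be $x$, $y$ or $u_{j-1}$ according as $K_i$ is $X$, $Y$ or $S$. Then $p_i\neq p_{i+1}$ for all $i$.

Choose $\phi_0$ uniformly from $\cF$. For $i=1,\dots,L$, choose $\phi_i$ uniformly from the $K_i$-class of $\phi_{i-1}$. Each transition matrix is symmetric. Hence every $\phi_i$ is uniform in $\cF$, and given $\phi_i,\dots,\phi_L$, the fork $\phi_{i-1}$ is uniform in the $K_i$-class of $\phi_i$. Also $\phi_{i-1}(p_i)=\phi_i(p_i)$, and $\pi\phi_i(z)$ does not depend on $i$.

Let $E_1,\dots,E_\ell$ be the edges
\[\phi_0(f_g),\dots,\phi_0(f_j),\qquad\phi_1(f_j),\dots,\phi_{L-1}(f_j),\qquad\phi_L(f_j),\dots,\phi_L(f_g).\]
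Let $B_i\subseteq[\ell]$ be the block of indices supplied by $\phi_i$. Thus $B_0$ and $B_L$ have size $h$, and the other blocks are singletons.

\begin{claim}\label{claim:cycle}
With probability at least $1/2$, the edges $E_1,\dots,E_\ell$ form a linear cycle in $G$, in this order.
\end{claim}

\noindent\emph{Proof of Claim.}
Let $1\leq i\leq L$ and condition on $\phi_0,\dots,\phi_{i-1}$. The edge $\phi_i(f_j)$ contains the known vertex $\phi_{i-1}(p_i)$. By \eqref{eq:L}, only $O(1)$ edges at this vertex have an image containing a second vertex used by $\pi\phi_0,\dots,\pi\phi_{i-1}$. By Lemma \ref{lem:spread}(iii), $\phi_i(f_j)$ is one of them with probability $O(1/t)$. If this happens for no $i$, then $E_1,\dots,E_{h+L}$ form a linear path in $G$.

The remaining edges close this path at $\pi\phi_L(z)=\pi\phi_0(z)$. Their other new vertices are the $\pi\phi_L(u)$ with
\[u\in(f_g\cup\dots\cup f_{j-1})\setminus(f_j\cup\{z\}).\]
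By (H2), such a vertex lies on the path only if $\pi\phi_L(u)=\pi\phi_0(u)$.

The position $u$ is not determined by both $X$ and $Y$. Otherwise it would have rank $g$, and $X$ would determine two positions of $f_g$. So by (H3), $u$ is $\eta$-spread over $X$ or over $Y$. In the first case expose $\phi_L$ last, and in the second expose $\phi_0$ last. Either way, $\mP(\pi\phi_L(u)=\pi\phi_0(u))\leq\eta$.

The total probability of failure is at most $rk\eta+O(1/t)\leq1/2$.\hfill$\square$

\medskip

Our distribution is that of $\{E_1,\dots,E_\ell\}$ conditioned on the event in Claim \ref{claim:cycle}. The conditioning at most doubles probabilities, and a set of edges can be assigned indices in $O(1)$ ways. So it suffices to bound the unconditioned probability that the edges $E_i$, $i\in I$, take prescribed values, for each nonempty $I\subseteq[\ell]$.

For $I=[\ell]$, expose $\phi_0,\dots,\phi_L$ in order. Lemma \ref{lem:spread} bounds the probability by
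\[O\left(\frac1{nd^h}\cdot\frac1{t^{\ell-2k}(td)^{k-h}}\cdot\frac1{t^{\min\{h,j-1\}}}\right).\]
If $g=1$, then $h=j$ and this is $O(n^{-1}d^{-k}t^{-(\ell-k-1)})$. If $g\geq2$, then $h\leq j-1$ and it is smaller by a factor $t$. This proves (a) and the last assertion. For (b), let $I\neq[\ell]$.

\medskip\noindent\textbf{Case 1.} $B_L\not\subseteq I$.

Expose the forks in order, starting with the first whose block $B$ meets $I$. This fork is uniform, so it contributes a factor $O(n^{-1}d^{-|I\cap B|})$. Each later block $B'$ contributes $O(t^{-|I\cap B'|})$ by Lemma \ref{lem:spread}(ii) and (iii), since $|I\cap B_L|\leq j-1$. As $t\leq d$, the product is $O(n^{-1}d^{-1}t^{-(|I|-1)})$.

\medskip\noindent\textbf{Case 2.} $B_L\subseteq I$ and $B_0\cap I=\emptyset$.

Expose the forks in reverse order. The block $B_L$ contributes $O(n^{-1}d^{-h})$, and every other index of $I$ contributes $O(1/t)$ by Lemma \ref{lem:spread}(iii). This suffices.

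\medskip\noindent\textbf{Case 3.} $B_L\subseteq I$ and $B_0\cap I\neq\emptyset$.

The argument of Case 1 now falls short by at most one factor $t$, lost in $B_L$. To recover it, let $i$ be the largest index outside $I$, so that $E_{i+1}$ is prescribed.

If $i>h$, then $E_i=\phi_{i-h}(f_j)$. This edge contains $\phi_{i-h-1}(p_{i-h})$, which is known by the time $\phi_{i-h}$ is exposed, and a different vertex lying in $E_{i+1}$. So it must be one of $O(1)$ edges, and we gain a factor $t$ from Lemma \ref{lem:spread}(iii).

If $i\leq h$ and $I$ contains an index $i_0<i$, then the vertex at which $E_i$ is joined to $E_{i+1}$ has at most $r$ possible values. We gain a factor $d$ from the second part of Lemma \ref{lem:spread}(i).

If $i\leq h$ and there is no such $i_0$, then $1\notin I$. The vertex $\pi\phi_0(z)$ of $E_1$ lies in the prescribed edge $E_\ell$, so it has at most $r$ possible values. Since $z\neq u_g$, the second part of Lemma \ref{lem:spread}(i) again gains a factor $d$.
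\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $t=\tau/(r8^{k+1})$. Then $t\leq d$, and $t$ is large when $C$ is large. By Lemmas \ref{lem:blocked} and \ref{lem:family}, there is a $(\delta,t)$-family with $\delta=\Omega(1)$. Apply Proposition \ref{prop:random} to a homogeneous part of it. For some constant $A$, we obtain a distribution $\mu$ under which each copy has probability at most $A/(n^2\tau^{\ell-2})$, and each $\sigma$ with $1\leq|\sigma|\leq\ell-1$ is contained in the random copy with probability at most $A/(nd\tau^{|\sigma|-1})$.

Select each copy $F$ independently with probability $\mu(F)n^2\tau^{\ell-2}/A\leq1$. The expected number of selected copies containing $\sigma$ is at most
\[\Delta_\sigma=(n/d)\tau^{\ell-1-|\sigma|}\geq1.\]
Discard a selected copy if one of its nonempty proper sets of edges $\sigma$ lies in more than $2^{\ell+1}\Delta_\sigma$ other selected copies. By Markov's inequality, a selected copy is discarded with probability at most $1/2$. So for some outcome at least $n^2\tau^{\ell-2}/(2A)$ copies remain. Each $\sigma$ lies in at most $2^{\ell+1}\Delta_\sigma+1$ of them.\hfill$\square$

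\medskip

\noindent\textbf{Proof of Corollary \ref{cor:removal}.}
A maximal family of edge-disjoint triangles has at least $\e n^2/3$ members, and it is a linear $3$-graph. Apply Theorem \ref{thm:main} to it with $\ell=2k+1$. By linearity, different linear cycles have different skeletons.\hfill$\square$

\section{Odd linear cycles in sparse linear hypergraphs}\label{sec:omega}

In this section $\ell=2k+1$. Suppose that Theorem \ref{thm:omega} fails. Then there are a constant $A$ and a sequence of linear $r$-graphs $G$ with $\tau\to\infty$ and $d/\tau=(n/d)^{1/(k-1)}\to\infty$, each of which has
\begin{equation}\label{eq:few}
\text{at most $And^k\tau^k$ copies of $C_{2k+1}^{(r)}$.}
\end{equation}
All statements below concern sufficiently late members of this sequence. We take $t=M\tau$ for various constants $M\geq1$, so that $t\to\infty$ and $t\leq d$.

\subsection{Preliminary Lemmas}

\begin{lemma}\label{lem:thin}
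For every $\gamma>0$ there is $M\geq1$ such that, with $t=M\tau$, all but $O(\gamma nd^k)$ walks of length $k$ are thin paths.
\end{lemma}

\begin{proof}
Let $M$ be large in terms of $\gamma$ and $A$. If $b_i\geq\gamma nd^i$ for some $i\leq k$, then Lemma \ref{lem:family} and Proposition \ref{prop:random}(a) give $\Omega_\gamma(M^knd^k\tau^k)$ cycles, contrary to \eqref{eq:few}. So $b_i<\gamma nd^i$ for all $i\leq k$.

Call $(P,e)$ \emph{mixed} if $P$ is a thin path of length $k-1$, the edge $e$ extends $P$, and there are new vertices $a,b\in e$ with $Pa$ thin and $Pb$ not thin.

\begin{claim}\label{claim:mixed}
There are fewer than $\gamma nd^k$ mixed pairs.
\end{claim}

\noindent\emph{Proof of Claim.}
Suppose otherwise. Regard $Pa$ and $Pb$ as the $x$-path and $y$-path of a $k$-fork. For some $q\leq k-2$, we obtain a family of $\Omega(\gamma nd^k)$ forks in which the part of the $y$-path starting at $\phi(u_q)$ is heavy. As in Lemma \ref{lem:family}, $Y$ takes $O(nd^k/t^{k-q-1})$ values. Also, $X$ takes at most $N^2=O(nd^k/\tau^{k-1})$ values. So this is a $(\delta,t)$-family with $\delta=\Omega_{\gamma,M}(1)$. Take a homogeneous part $\cF$ and run the construction in Proposition \ref{prop:random}.

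If $g\geq2$, we obtain $\Omega_{\gamma,M}(nd^kt^{k+1})$ cycles. This contradicts \eqref{eq:few}, since $t\to\infty$.

If $g=1$, then $h=k$ and $L=2$, and we must track the dependence on $M$. By (H1), $\cF$ has size $\Omega_\gamma(nd^k)$, its $Y$-classes have size $\Omega_\gamma(t^{k-q-1})$, and its $X$-classes have size $\Omega_\gamma(\tau^{k-1})$. None of these constants depends on $M$, and neither do the counts of forks in the proof of Lemma \ref{lem:spread}. So each outcome $(E_1,\dots,E_\ell)$ has probability
\[O_\gamma\left(\frac1{nd^k}\cdot\frac{t^{k-q-2}}{t^{k-q-1}}\cdot\frac1{\tau^{k-1}}\right)=O_\gamma\left(\frac1{Mnd^k\tau^k}\right).\]
Together with Claim \ref{claim:cycle}, this contradicts \eqref{eq:few} for large $M$.\hfill$\square$

\medskip

Let $c_i$ be the number of paths $v_0\dots v_i$ that are not thin although $v_0\dots v_{i-1}$ is thin. The last step of a path counted by $c_k$ gives a blocked or mixed pair, so $c_k=O(\gamma nd^k)$.

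Now let $i<k$ and let $v_0\dots v_i$ be counted by $c_i$. At least $D/2$ edges $e$ extend the reversed path $v_i\dots v_0$. For each such $e$, either $(v_{i-1}\dots v_0,e)$ is blocked, or some $v\in e$ makes $vv_0\dots v_{i-1}$ thin. In the latter case $vv_0\dots v_i$ is counted by $c_{i+1}$. Each blocked pair arises here $O(d)$ times, so
\[(D/2)c_i\leq c_{i+1}+O(db_i).\]
By downward induction, $c_i=O(\gamma nd^i)$ for all $i\leq k$.

Every path that is not thin begins with a path counted by some $c_i$. Hence $O(\gamma nd^k)$ paths of length $k$ are not thin. Finally, by \eqref{eq:L}, only $O(nd^{k-1})$ walks of length $k$ are not paths.
\end{proof}

The next two lemmas adapt the partition argument of \cite{Z} from walks of length two to walks of length $k$. Give $V=V(H)$ the uniform probability measure, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Define
\[(W\xi)(a)=\frac1D\sum_{b\text{ adjacent to }a}\xi(b).\]
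The operator $W$ is self-adjoint, and $\|W\xi\|_\infty\leq2r\|\xi\|_\infty$. A kernel $T:V^2\to\mathbb R$ acts by $(T\xi)(a)=\mE_bT(a,b)\xi(b)$. The \emph{projection} of a partition of $V$ replaces a function by its average on each part.

We use the weak regularity lemma of Frieze and Kannan \cite{FK} in the following form. If $T$ takes values in $[0,R]$ and $\gamma>0$, then there is a partition, with a number of parts bounded in terms of $R$ and $\gamma$, whose projection $\Pi$ satisfies $|\langle\xi,(T-\Pi T\Pi)\zeta\rangle|\leq\gamma$ for all $\xi,\zeta:V\to[-1,1]$.

\begin{lemma}\label{lem:partition}
For all $m$ and $\e>0$ there is $m'$ such that every partition of $V$ into at most $m$ parts has a refinement into at most $m'$ parts whose projection $\Pi$ satisfies $\|W(\xi-\Pi\xi)\|\leq\e$ for all $\xi:V\to[0,1]$.
\end{lemma}

\begin{proof}
Let $\gamma>0$ be small, and take $M$ from Lemma \ref{lem:thin}. The kernel of $W^k$ at $(a,b)$ is $ND^{-k}$ times the number of walks of length $k$ from $a$ to $b$. The thin paths contribute a kernel $T$ bounded by $ND^{-k}(M\tau)^{k-1}=O(M^{k-1})$. The other walks contribute a nonnegative kernel of mean $O(\gamma)$.

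Apply the weak regularity lemma to $T$, obtaining a projection $\Pi_0$. Let $\Pi$ be the projection of the common refinement of this partition and the given one. Put $\zeta=\xi-\Pi\xi$. Then $|\zeta|\leq1$, $\Pi_0\zeta=0$ and $|W^k\zeta|\leq(2r)^k$. Hence
\[\|W^k\zeta\|^2=\langle W^k\zeta,(T-\Pi_0T\Pi_0)\zeta\rangle+\langle W^k\zeta,(W^k-T)\zeta\rangle=O(\gamma).\]
Expanding $\zeta$ in eigenvectors of $W$ and using H\"older's inequality, we get
\[\|W\zeta\|^k\leq\|W^k\zeta\|\,\|\zeta\|^{k-1}=O(\sqrt\gamma).\]
This is at most $\e^k$ when $\gamma$ is small.
\end{proof}

\begin{lemma}\label{lem:triples}
Fix $\delta>0$ and $M\geq1$, and let $t=M\tau$ and $q=0$. Let $\cF$ be a family of at least $\delta nd^k$ $k$-forks whose $x$-paths and $y$-paths are light. Then there are $\Omega(n^2d)$ triples $(v,a,b)$ such that $(v,a)\in X(\cF)$, $(v,b)\in Y(\cF)$, and $a,b$ are adjacent. The implied constant may depend on $\delta$, $M$ and the sequence.
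\end{lemma}

\begin{proof}
Let $\alpha_v$ and $\beta_v$ be the indicator functions of $\{a:(v,a)\in X(\cF)\}$ and $\{b:(v,b)\in Y(\cF)\}$. The number of triples is $N^2D\,\mE_v\langle\alpha_v,W\beta_v\rangle$, so we must bound this expectation away from zero.

Let $\rho>0$ be small in terms of $\delta$ and $M$. Put $\cP_0=\{V\}$ and $m_0=1$. Given a partition $\cP_i$ with at most $m_i$ parts, apply Lemma \ref{lem:partition} with $\e_i=\rho^44^{-m_i}$ to get a refinement $\cP_{i+1}$ with at most $m_{i+1}$ parts. Write $\Pi_i$ for the projection of $\cP_i$. The differences $\Pi_{i+1}-\Pi_i$ are mutually orthogonal projections, so some $i\leq2\rho^{-3}$ satisfies
\begin{equation}\label{eq:energy}
\mE_v\left(\|(\Pi_{i+1}-\Pi_i)\alpha_v\|^2+\|(\Pi_{i+1}-\Pi_i)\beta_v\|^2\right)\leq\rho^3.
\end{equation}
Fix this $i$ and write $\Pi=\Pi_{i+1}$.

The \emph{type} of $v$ is the pair of sets $\{\Pi_i\alpha_v\geq\rho\}$ and $\{\Pi_i\beta_v\geq\rho\}$. There are at most $4^{m_i}$ types. Call $(v,a)\in X(\cF)$ \emph{good} if at least two thirds of the vertices $v'$ of the same type as $v$ satisfy $\Pi\alpha_{v'}(a)\geq\rho/2$. Define good pairs of $Y(\cF)$ in the same way, using $\beta$.

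At most $\rho N^2$ pairs of $X(\cF)$ have $\Pi_i\alpha_v(a)<\rho$. If a pair has $\Pi_i\alpha_v(a)\geq\rho$ and is not good, then $|(\Pi-\Pi_i)\alpha_{v'}(a)|>\rho/2$ for more than a third of the $v'$ of its type. By \eqref{eq:energy}, there are at most $12\rho N^2$ such pairs. So at most $13\rho N^2$ pairs of $X(\cF)$ are not good, and the same holds for $Y(\cF)$. By lightness, these pairs account for $O(\rho N^2t^{k-1})=O_M(\rho nd^k)$ forks.

Call a type \emph{large} if it contains at least $\rho4^{-m_i}N$ vertices. The other types contain at most $\rho N$ vertices in total, which account for $O(\rho nd^k)$ forks. As $\rho$ is small, at least half of the forks $\phi\in\cF$ have $X(\phi)$ and $Y(\phi)$ good and $\phi(u_0)$ of large type. For such a fork, the adjacent pair $(a,b)=(\phi(x),\phi(y))$ satisfies
\[\mE_{v'}\left[\Pi\alpha_{v'}(a)\,\Pi\beta_{v'}(b)\right]\geq\tfrac13\rho4^{-m_i}(\rho/2)^2.\]
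Each pair $(a,b)$ arises from $O(d^{k-1})$ forks, so there are $\Omega(\delta nd)$ such pairs. Therefore
\[\mE_v\langle\Pi\alpha_v,W\Pi\beta_v\rangle=\Omega(\delta\rho^34^{-m_i}).\]
Finally, by the choice of $\cP_{i+1}$ and the self-adjointness of $W$, we have $|\langle\alpha_v,W\beta_v\rangle-\langle\Pi\alpha_v,W\Pi\beta_v\rangle|\leq2\e_i$ for every $v$. For small $\rho$ this is at most half of the last bound. Since $m_i$ is bounded along the sequence, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:omega}}

There are at least $N(D/2)^k$ $k$-forks. By Lemma \ref{lem:thin}, we can fix $M$ so that, with $t=M\tau$, at least half of them have a thin $x$-path and a thin $y$-path. From now on, constants may depend on $M$ and on the sequence.

Take $q=0$. Since $N^2=O(nd^k/t^{k-1})$, these forks form a $(\delta,t)$-family for a constant $\delta$. Let $\cF$ be a homogeneous part. By \eqref{eq:few} and the last assertion of Proposition \ref{prop:random}, no position outside $f_k\cup\{u_0\}$ is determined by both $X$ and $Y$. By Corollary \ref{cor:one}, neither is any position of $f_k$. So every position other than $u_0$ is $\eta$-spread over $X$ or over $Y$.

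Take the $\Omega(n^2d)$ triples $(v,a,b)$ given by Lemma \ref{lem:triples}, and for each let $e$ be the edge containing $a$ and $b$. Discard a triple if $X$ determines a position $u\neq x$ whose value on the class of $(v,a)$ lies in $\pi(e)$. By \eqref{eq:L}, this discards $O(1)$ triples for each pair $(v,a)$. Do the same with $Y$, $y$ and $(v,b)$. Only $O(n^2)$ triples are discarded, so $\Omega(n^2d)$ remain.

For a remaining triple, choose $\phi$ and $\phi'$ independently and uniformly from the $X$-class of $(v,a)$ and the $Y$-class of $(v,b)$. By (H2), the images of $\pi\phi$ and $\pi\phi'$ share a vertex other than $\pi(v)$ with probability at most $rk\eta$. By (H3), the probability that $\pi(e)$ contains some $\pi\phi(u)$ with $u\neq x$, or some $\pi\phi'(u)$ with $u\neq y$, is at most $2r^2k\eta$. So with probability at least $1/2$, the edges
\[\phi(f_1),\dots,\phi(f_k),\ e,\ \phi'(f_k),\dots,\phi'(f_1)\]
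form a copy of $C_{2k+1}^{(r)}$ in $G$.

Both classes have $\Omega(\tau^{k-1})$ members, and each cycle arises $O(1)$ times. Hence the number of cycles is
\[\Omega(n^2d\tau^{2k-2})=\Omega\left(nd^k\tau^k\cdot d/\tau\right).\]
Since $d/\tau\to\infty$, this contradicts \eqref{eq:few}.\hfill$\square$

\section{Linear hypergraphs with few odd cycles}\label{sec:upper}

Let $k\geq2$, $r\geq3$ and $\ell=2k+1$. We first show that the bound $\Omega(d^{2k+1})$ asked about in \cite{JY} always fails. For $k=2$ and $r=3$ this is due to Methuku (see \cite{MuS}, and \cite{Z} for a stronger bound). Tensor powers were used for a similar purpose in \cite{CFSZ}.

\begin{proposition}\label{prop:tensor}
There is $\gamma>0$ such that, for infinitely many $n$, some $n$-vertex linear $r$-graph has $dn$ edges, where $d\geq n^{1/2+\gamma}$, and at most $d^{\ell-\gamma}$ copies of $C_\ell^{(r)}$.
\end{proposition}

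\begin{proof}
Fix a prime $p\geq r$ and take the vertex set $\mathbb F_p^s$, with $s$ large. On each affine line whose direction has no zero coordinate, choose $r$ points to form an edge. This $r$-graph is linear, with $n=p^s$ and $d=(p-1)^{s-1}/p$.

A linear cycle is determined by its skeleton, which gives a closed walk of length $\ell$ in $K_p$ in each coordinate. As $\ell$ is odd, there are at most $((p-1)^\ell-(p-1))^s$ cycles. Since $(p-1)^2>p$, both assertions hold for small $\gamma$.
\end{proof}

The second construction combines the blow-up used in \cite{MuS} with a count of closed walks as in \cite{DHNS}.

\begin{proposition}\label{prop:girth}
Suppose that for all large $m$ there are $m$-vertex $r$-graphs of girth at least $2k+2$ with $m^{1+1/k-o(1)}$ edges. Then for each $\beta\in(1/k,1)$ there are $n$-vertex linear $r$-graphs, with $n\to\infty$ and $d=n^{\beta+o(1)}$, that have at most $n^{o(1)}d^{2k+1}(d/n)^{1/(k-1)}$ copies of $C_\ell^{(r)}$.
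\end{proposition}

\begin{proof}
Splitting vertices does not decrease the girth. So the construction in Lemma \ref{lem:split} gives an $r$-graph $H$ of girth at least $2k+2$, with $\Theta(m)$ vertices and all degrees $m^{1/k+o(1)}$.

A closed walk of length $2k+1$ in $H$ traces out a tree in the incidence graph. It therefore uses each of its edges at least twice, and so has at most $k$ distinct edges. Hence there are at most $m^{2+o(1)}$ such walks.

Take a prime $p=\Theta(m^{(\beta-1/k)/(1-\beta)})$. On $V(H)\times\mathbb F_p$, replace each edge $\{v_1,\dots,v_r\}$ of $H$ by the $p^2$ edges $\{(v_i,a+ib):i\in[r]\}$ with $a,b\in\mathbb F_p$. The result is linear, with $n=\Theta(mp)$, $d=m^{1/k+o(1)}p=n^{\beta+o(1)}$ and $\tau=m^{o(1)}p$. Each skeleton projects to a closed walk in $H$. So the number of cycles is at most $m^{2+o(1)}p^{2k+1}=n^{2+o(1)}\tau^{2k-1}$, as required.
\end{proof}

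\section{Concluding remarks}\label{sec:conclusion}

The parity of $\ell$ enters the proof of Theorem \ref{thm:main} only through one resampling step, in which the fork is resampled at $y$ instead of $x$. This step needs a third vertex in an edge, and it contributes a factor $\tau$ where a random host would give $d$. The ratio $\tau/d$ is exactly the loss $(d/n)^{1/(k-1)}$.

Our proof of Theorem \ref{thm:omega} iterates the weak regularity lemma, so the factor it gains grows very slowly. By Proposition \ref{prop:girth}, a polynomial gain would rule out $r$-graphs of girth at least $2k+2$ with $n^{1+1/k-o(1)}$ edges. The converse is not clear to us, and the following question may be easier than the girth problem.

\begin{question}
Let $k\geq2$, $r\geq3$ and $1/k<\beta<1$. Are there $n$-vertex linear $r$-graphs with $dn$ edges, where $d=n^{\beta+o(1)}$, that contain only $n^{o(1)}d^{2k+1}(d/n)^{1/(k-1)}$ copies of $C_{2k+1}^{(r)}$?
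\end{question}

For $k=2$ and $r=3$, the best construction we know of is that of \cite{Z}. It has $n^{o(1)}d^5(d/n)^{3/5}$ pentagons.

\end{document}
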